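\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\para}{\mathrm{par}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Hb}{\mathbb{H}}

\begin{document}

\title{The scale function for isometric actions: entropy at infinity, parabolic isometries and flat subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

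\begin{abstract}
Let $G$ be a totally disconnected, locally compact (t.d.l.c.) group acting continuously by isometries on a metric space $X$. Reid characterized the hyperbolic elements of scale $1$ by the stabilizers of their limit points, for proper actions on complete CAT(0) spaces and proper hyperbolic spaces. We extend his theorem to an exact formula. If $X$ is complete CAT(0) or geodesic and hyperbolic, and $g \in G$ has translation length $|g|>0$, then $s_G(g)=s_L(g)e^{|g|\ent(\xi_-)}$, where $L$ is the fixator of the two limit points of $g$ and $\ent(\xi_-)$ is an entropy of the repelling point. The action need not be proper and $g$ may be parabolic. If the action has at most exponential growth, then $s_G(g)=e^{|g|\ent(\xi_-)}$, and this formula and several criteria for scale $1$ hold in every metric space.

We also show that if $G$ acts properly on a proper CAT(0) space with cocompact isometry group, then the flat rank of $G$ is at most the largest dimension of a Euclidean flat.
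\end{abstract}

\section{Introduction}

\subsection{Background and scope}

The \defbold{scale} of an element $g$ of a t.d.l.c.\ group $G$, introduced by Willis \cite{Willis94}, is the least value $s_G(g)$ taken by $|gUg\inv:U\cap gUg\inv|$ on compact open subgroups $U$. Its definition involves only the topological group, and one would like to read it off from a geometric action. M\"oller \cite{Moller} did this by counting points in orbits, and Baumgartner--M\"oller--Willis \cite[Lemma~21]{BMW} related the scale in a hyperbolic group to the action on the boundary.

The most general results of this kind that we know of are due to Reid \cite{Reid}. Suppose that $G$ acts properly and continuously on a complete CAT(0) space or a proper Gromov-hyperbolic space, and that $g$ is hyperbolic, with attracting point $\xi_+$ and repelling point $\xi_-$. Reid shows that $s_G(g)$ is the value at $g$ of the modular function of $G_{\xi_+}$. His Theorem~1.4 gives six conditions equivalent to $s_G(g)=1$, one being that $G_{\xi_-}$ is open. He expresses the hope that the approach extends to other spaces, and he sets aside parabolic isometries and flat subgroups. This article treats all three topics, and also actions that are not proper.

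Throughout, $G$ is a t.d.l.c.\ group acting continuously by isometries on a metric space $X$ with base point $x$. We write $\ell(u)=d(ux,x)$ and $B_R=\{u\in G \mid \ell(u)\le R\}$. The action is \defbold{proper} if every $B_R$ is compact. The \defbold{translation length} of $g$ is $|g|=\lim_n \ell(g^n)/n$. We use a boundary that makes sense without any curvature assumption.

\begin{defn}
A \defbold{ray} is a map $\rho:[0,\infty)\to X$ such that
\[
\sup_{r\le t}\,\bigl|d(\rho(r),\rho(t))-(t-r)\bigr|=o(t).
\]
Two rays are equivalent if $d(\rho(t),\rho'(t))=o(t)$, and $\partial_*X$ is the set of equivalence classes. If $|g|>0$, the \defbold{orbit rays} $t\mapsto g^{\pm\lfloor t/|g|\rfloor}x$ define the \defbold{attracting} and \defbold{repelling points} $\xi_\pm=\xi_\pm(g)\in\partial_*X$.

Let $N(Y,r)$ be the least number of sets of diameter at most $r$ that cover $Y$. The \defbold{entropy} of the class $\xi$ of $\rho$ is
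\[
\ent(\xi)=\lim_{\epsilon\to0}\ \limsup_{t\to\infty}\ \frac1t\log N(U\rho(t),\epsilon t),
\]
where $U$ is any compact open subgroup of $G$.
\end{defn}

In CAT(0) and hyperbolic spaces, $\xi_\pm$ and their stabilizers are the usual ones (Remark~\ref{rem:usual}). When we need non-positive curvature, we need it only along two rays.

\begin{defn}
A ray $\rho$ is \defbold{convex} if there is $E\ge1$ such that for all $u\in G$, the function $f_u(t)=d(u\rho(t),\rho(t))$ satisfies
\begin{equation}\label{eq:convex}
f_u(r)\le E\Bigl(1+f_u(0)+\frac rt f_u(t)\Bigr)\qquad(0<r\le t).
\end{equation}
An element $g$ with $|g|>0$ is \defbold{weakly axial} if both $\xi_+$ and $\xi_-$ are represented by convex rays. It is \defbold{quasi-axial} if its orbit rays are themselves convex.
\end{defn}

In a complete CAT(0) space, every $g$ with $|g|>0$ is weakly axial, even if it is parabolic, and hyperbolic isometries are quasi-axial. Morse isometries of arbitrary geodesic spaces are quasi-axial; this covers all hyperbolic isometries of geodesic hyperbolic spaces, proper or not. See Proposition~\ref{prop:types}.

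\subsection{The stabilizers of the limit points}

Our first result places no restriction on the action. We write $\Delta$ for the modular function, and $\para_G(g)$ for the group of $u\in G$ such that $\{g^nug^{-n}\mid n\ge0\}$ has compact closure.

\begin{thm}[See Section~\ref{sec:weakly}]\label{thm:formula}
Let $g\in G$ be weakly axial. Then $G_{\xi_+}$ and $G_{\xi_-}$ are closed, and for $L=G_{\xi_+}\cap G_{\xi_-}$ we have
\[
\frac{s_G(g)}{s_L(g)}=\frac{\Delta_{G_{\xi_+}}(g)}{\Delta_L(g)}=e^{|g|\,\ent(\xi_-)}.
\]
This number equals $1$ if and only if $G_{\xi_-}$ is open, and also if and only if $L$ is open in $G_{\xi_+}$.
\end{thm}

The factor $s_L(g)$ is the part of the scale that is invisible at infinity. It can be nontrivial even for a proper action on a complete CAT(0) space (Example~\ref{ex:hilbert}). To control it, let $\nu_U(R)$ be the number of left cosets of a compact open subgroup $U$ that meet $B_R$, and define the \defbold{growth exponent} of the action by
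\[
\delta=\limsup_{R\to\infty}\frac{\log\nu_U(R)}{R}.
\]
This is finite for every proper action on a geodesic space of bounded geometry (Lemma~\ref{lem:growth}). Examples are all proper actions on proper geodesic spaces with cocompact isometry group, and the action of any compactly generated t.d.l.c.\ group on a Cayley--Abels graph.

\begin{hyp}\label{hyp}
The element $g\in G$ has $|g|>0$, and at least one of the following holds:
\begin{enumerate}[(a)]
\item $\delta<\infty$;
\item the action is proper and $g$ is quasi-axial.
\end{enumerate}
\end{hyp}

Case (b) includes the setting of \cite[Theorem~1.4]{Reid}. Case (a) involves no assumption on the curvature of $X$ or on the type of $g$.

\begin{thm}[See Section~\ref{sec:weakly}]\label{thm:scale}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[(i)]
\item We have $s_G(g)=e^{|g|\,\ent(\xi_-)}$.
\item If $g$ is weakly axial, then $\para_G(g\inv)$ is an open subgroup of $G_{\xi_+}$, and
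\[
s_G(g)=s_{G_{\xi_+}}(g)=\Delta_{G_{\xi_+}}(g).
\]
\item In case (b) we have $\para_G(g\inv)=G_{\xi_+}$.
\end{enumerate}
\end{thm}

Reid observes that whether a hyperbolic element has scale $1$ depends only on its attracting point \cite[Corollary~1.5]{Reid}. When $\delta<\infty$, the whole normalized scale depends only on this point.

\begin{cor}[See Section~\ref{sec:weakly}]\label{cor:ratio}
Suppose $\delta<\infty$. Then $\log s_G(g)\le\delta|g|$ for all $g\in G$, so elements of translation length $0$ have scale $1$. If $g$ and $k$ have positive translation length and the same attracting point, then
\[
s_G(g)^{1/|g|}=s_G(k)^{1/|k|}\quad\text{and}\quad s_G(g\inv)^{1/|g|}=s_G(k\inv)^{1/|k|}.
\]
\end{cor}

\subsection{Isometries of scale 1}

\begin{thm}[See Section~\ref{sec:one}]\label{thm:one}
Assume Hypothesis~\ref{hyp}. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $s_G(g)=1$;
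\item $\ent(\xi_-)=0$;
\item $G_{\xi_-}$ is open;
\item $G_{\xi_+}\cap G_{\xi_-}$ is open in $G_{\xi_+}$;
\item the orbit of $\xi_-$ under some compact open subgroup is countable;
\item every $k$ in some neighbourhood of $g$ has $|k|>0$ and $\xi_-(k)=\xi_-$.
\end{enumerate}
If $g$ is weakly axial, they are also equivalent to each of:
\begin{enumerate}[(i)]\setcounter{enumi}{6}
\item $s_{G_{\xi_+}}(g)=1$;
\item $\Delta_{G_{\xi_+}}(g)=1$.
\end{enumerate}
In case (b) they are also equivalent to each of:
\begin{enumerate}[(i)]\setcounter{enumi}{8}
\item $G_{\xi_+}\le G_{\xi_-}$;
\item every $k\in G$ with $|k|>0$ and $\xi_+(k)=\xi_+$ has $\xi_-(k)=\xi_-$.
\end{enumerate}
\end{thm}

Reid's Theorem~1.4 is the equivalence of (i), (iii), (iv) and (vii)--(x) for hyperbolic isometries of his two classes of spaces. Theorem~\ref{thm:one} extends it in full to Morse elements of proper actions on any geodesic space. It extends (i)--(viii) to parabolic isometries of positive translation length in CAT(0) spaces of bounded geometry. The equivalence of (i)--(vi) applies to every compactly generated t.d.l.c.\ group.

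Each restriction in the theorem is needed. Conditions (ix) and (x) can fail for a parabolic isometry of scale $1$ (Example~\ref{ex:H2}). Properness cannot replace case (a) (Example~\ref{ex:hilbert}). Without convexity, $G_{\xi_+}$ need not be closed, and taking its closure does not rescue (viii) (Example~\ref{ex:nonclosed}).

\begin{rem}
The inequality in Corollary~\ref{cor:ratio} is a direct consequence of M\"oller's formula $s_G(g)=\lim_n|U:U\cap g^{-n}Ug^n|^{1/n}$ \cite[Theorem~7.7]{Moller}, and case (a) of Theorem~\ref{thm:scale}(i) is a coarse form of that formula. Comparing orbits up to sublinear error is an idea from \cite{Kaimanovich,KM}, which appears in scale theory in \cite{BW06}. Computing entropy from the decay of Haar measure goes back to Bowen \cite{Bowen}.
\end{rem}

\subsection{Tidy subgroups}

A compact open subgroup that attains the minimum defining $s_G(g)$ is \defbold{minimizing} for $g$. Reid's description of these subgroups \cite[Theorem~1.9]{Reid} carries over to our setting, and in particular to parabolic isometries.

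\begin{thm}[See Section~\ref{sec:tidy}]\label{thm:tidy}
Assume Hypothesis~\ref{hyp} and let $g$ be weakly axial. A compact open subgroup $U$ is minimizing for $g$ if and only if
\[
U=U_{\xi_+}U_{\xi_-},\qquad g\inv U_{\xi_+}g\le U,\qquad gU_{\xi_-}g\inv\le U.
\]
In that case $U_{\xi_\pm}=\bigcap_{n\ge0}g^{\pm n}Ug^{\mp n}$.
\end{thm}

\subsection{Flat subgroups}

A subgroup $H\le G$ is \defbold{flat} if some compact open subgroup $U$ is minimizing for all its elements. Then $H_1=\{h\in H\mid hUh\inv=U\}$ is normal in $H$ and $H/H_1$ is free abelian \cite[Corollary~6.15]{Willis04}; see also \cite{Willis25}. The rank of $H/H_1$ is the \defbold{rank} of $H$. The \defbold{flat rank} of $G$ is the supremum of the ranks of its flat subgroups.

\begin{thm}[See Section~\ref{sec:flat}]\label{thm:flat}
Let $X$ be a complete CAT(0) space and suppose $\delta<\infty$. If $G$ has flat rank at least $r\ge1$, then $[0,\infty)^r$ embeds quasi-isometrically in $X$.

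In particular, if $G$ acts properly on a proper CAT(0) space $X$ with cocompact isometry group, then the flat rank of $G$ is at most the largest dimension of a Euclidean space that embeds isometrically in $X$.
\end{thm}

Baumgartner--R\'emy--Willis \cite[Theorem~A]{BRW} proved this bound for closed groups of automorphisms of locally finite buildings that are transitive on pairs of chambers at each Weyl distance. They also showed that it is attained by semisimple groups over local fields. The analogue for hyperbolic groups is the main result of \cite{BMW}.

The proof in \cite{BRW} shows that an orbit of $H$ is a quasi-flat. That fails in general: $\Qb_p\rtimes\Zb$ is a flat subgroup of itself, of rank $1$, and its orbits are quasi-isometric to a regular tree. We construct the quasi-flat from convex functions instead.

\section{Preliminaries}

\subsection{Scale theory}

For $g\in G$ and a compact open subgroup $U$, put $U_\pm=\bigcap_{n\ge0}g^{\pm n}Ug^{\mp n}$. Then $U$ is \defbold{tidy} for $g$ if $U=U_+U_-$ and $\bigcup_{n\ge0}g^nU_+g^{-n}$ is closed. We use the following standard facts, for which see \cite{Willis94}, \cite[Theorem~3.1]{Willis01}, \cite[Proposition~3.24]{BW04} and the summary in \cite[\S2.1]{Reid}.

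\begin{thm}\label{thm:willis}
A compact open subgroup is minimizing for $g$ if and only if it is tidy for $g$. Let $U$ be such a subgroup.
\begin{enumerate}[(i)]
\item $U$ is tidy for $g^n$ for all $n\in\Zb$, and $s_G(g^n)=s_G(g)^n$ for $n\ge0$.
\item $s_G(g)=|gU_+g\inv:U_+|$ and $\Delta_G(g)=s_G(g)/s_G(g\inv)$.
\item $U\cap\para_G(g\inv)=U_+$ and $U\cap\para_G(g)=U_-$.
\item $s_G(g)=1$ if and only if $gUg\inv\le U$, if and only if $\para_G(g)$ is open.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:intersect}
Let $U$ be tidy for $g$, and let $H$ be a closed subgroup containing $g$ and one of $U_+$ and $U_-$. Then $U\cap H$ is tidy for $g$ in $H$, and $(U\cap H)_\pm=U_\pm\cap H$.
\end{lem}

\begin{proof}
The last assertion holds because $g$ normalizes $H$. Since $H$ contains one factor of $U=U_+U_-$, we have $U\cap H=(U_+\cap H)(U_-\cap H)$. Finally, $\bigcup_{n\ge0} g^n(U_+\cap H)g^{-n}$ is the intersection of $H$ with the closed set $\bigcup_{n\ge0} g^nU_+g^{-n}$.
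\end{proof}

\begin{lem}\label{lem:par}
If $s_G(g)=1$ then $\para_G(g\inv)\le\para_G(g)$.
\end{lem}

\begin{proof}
Take a compact open subgroup $U$ with $gUg\inv\le U$. Let $u\in\para_G(g\inv)$ and $u_i=g^iug^{-i}$. The $u_i$ with $i\le0$ lie in finitely many cosets of $U$, so $u_j\inv u_{j+q}\in U$ for some $j<0$ and $q>0$. Conjugating by positive powers of $g$ gives $u_iU=u_{i+q}U$ for all $i\ge j$. Hence the $u_i$ with $i\ge0$ lie in finitely many cosets of $U$.
\end{proof}

\subsection{Growth and entropy}

Any two compact open subgroups are commensurable, so neither $\delta$ nor $\ent(\xi)$ depends on $U$. Clearly $\delta$ does not depend on $x$. If $\rho$ and $\rho'$ are equivalent rays, then $U\rho(t)$ and $U\rho'(t)$ are at Hausdorff distance $o(t)$, so $\ent(\xi)$ does not depend on $\rho$.

A geodesic space has \defbold{bounded geometry} if for some $r,M>0$, every closed ball of radius $2r$ is covered by $M$ closed balls of radius $r$. Proper geodesic spaces with cocompact isometry group have this property, as do connected graphs of bounded valency.

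\begin{lem}\label{lem:growth}
If $G$ acts properly on a geodesic space of bounded geometry, then $\delta<\infty$.
\end{lem}

\begin{proof}
By induction, a ball of radius $nr$ is covered by $M^{n-1}$ balls of radius $r$. If $ux$ and $vx$ lie in the same ball of radius $r$, then $v\in uB_{2r}$. Hence $\nu_U(nr)\le M^{n-1}\nu_U(2r)$, and $\nu_U(2r)$ is finite by properness.
\end{proof}

\subsection{Types of isometries}

An isometry $g$ of a geodesic space with $|g|>0$ is \defbold{Morse} if for each $K$ there is $M$ such that, for all $n\ge0$, every $(K,K)$-quasi-geodesic from $x$ to $g^nx$ is at Hausdorff distance at most $M$ from $\{x,gx,\dots,g^nx\}$. In a geodesic hyperbolic space, every $g$ with $|g|>0$ is Morse \cite[III.H.1.7]{BH}.

A \defbold{convex bicombing} is a choice of constant speed geodesics $\sigma_{yz}:[0,1]\to X$, from $y$ to $z$, such that all the functions $t\mapsto d(\sigma_{yz}(t),\sigma_{y'z'}(t))$ are convex.

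\begin{prop}\label{prop:types}
Let $g\in G$ with $|g|>0$.
\begin{enumerate}[(i)]
\item If $X$ is complete CAT(0), then $g$ is weakly axial.
\item Suppose $X$ has a $G$-equivariant convex bicombing, and $g$ translates along a geodesic line whose segments all belong to the bicombing. Then $g$ is quasi-axial. This applies to hyperbolic isometries of CAT(0) spaces.
\item If $X$ is geodesic and $g$ is Morse, then $g$ is quasi-axial.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Karlsson--Margulis \cite[Theorem~2.1]{KM} there are geodesic rays $\gamma_\pm$ with $d(g^{\pm n}x,\gamma_\pm(n|g|))=o(n)$. Along a geodesic ray each $f_u$ is a convex function, so \eqref{eq:convex} holds with $E=1$.

(ii) The two halves of the line are convex rays for the same reason. The orbit rays stay a bounded distance from them, and such a perturbation preserves \eqref{eq:convex} after increasing $E$.

(iii) Let $u\in G$ and $0\le m\le n$ with $n\ge1$. Put $f(m)=d(ug^mx,g^mx)$, $a=f(0)$ and $b=f(n)$. Since $g\inv$ is also Morse, it suffices to bound $f(m)$ by a constant multiple of $1+a+\frac mn b$. Terms written $O(1)$ are bounded independently of $u$, $m$ and $n$.

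Let $M$ be the Morse constant for $K=3$. The point $g^mx$ is within $M$ of a geodesic from $x$ to $g^nx$, so the sequence $\ell(g^n)-2M$ is superadditive. As $\ell(g^n)$ is subadditive, we get $n|g|\le\ell(g^n)\le n|g|+2M$. The triangle inequality now gives
\begin{equation}\label{eq:crude}
f(m)\le a+2m|g|+O(1),\qquad f(m)\le b+2(n-m)|g|+O(1).
\end{equation}
If $\max(a,b)\ge n|g|/10$, then $m|g|\le10(a+\frac mnb)$ and the first inequality suffices. So assume $a,b<n|g|/10$.

Let $\sigma$ be a geodesic from $ux$ to $ug^nx$, and let $p,q\in\sigma$ be points nearest to $x$ and $g^nx$ respectively. Then $d(ux,p)\le2a$ and $d(q,ug^nx)\le2b$, so $p$ precedes $q$. The path $[x,p]\cup[p,q]\cup[q,g^nx]$ is a $(3,0)$-quasi-geodesic. For two points on adjacent pieces, this follows from the choice of $p$ and $q$ as nearest points. Two points on the outer pieces are at distance at least $\frac45\ell(g^n)$, while the whole path has length at most $\frac65\ell(g^n)$.

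Choose $z\in\sigma$ within $M$ of $ug^mx$. There are three cases.
\begin{itemize}
\item If $z$ precedes $p$, then $m|g|\le2a+O(1)$, so $f(m)\le5a+O(1)$ by \eqref{eq:crude}.
\item If $z\in[p,q]$, then $d(ug^mx,g^{m'}x)\le2M$ for some $0\le m'\le n$. Comparing distances to $x$ gives $|m-m'|\,|g|\le a+O(1)$, so $f(m)\le a+O(1)$.
\item If $z$ follows $q$, then $(n-m)|g|\le2b+O(1)$, so $f(m)\le5b+O(1)$ by \eqref{eq:crude}. Multiplying the former inequality by $b/(n|g|)<\frac1{10}$ gives $(1-\frac mn)b\le\frac15b+O(1)$. Thus $b\le\frac54\cdot\frac mnb+O(1)$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{rem:usual}
Two geodesic rays in a CAT(0) space either stay a bounded distance apart or diverge linearly. The same is true in a hyperbolic space for rays satisfying $d(\rho(r),\rho(t))=|t-r|+O(1)$, and these include the orbit rays by the proof of (iii). So in both cases, the $G$-translates of limit points can be identified equivariantly with points of the usual boundary.
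\end{rem}

\section{The stabilizers of the limit points}

For $g\in G$ with $|g|>0$, put
\[
D_n(u)=\ell(g^nug^{-n})=d(ug^{-n}x,g^{-n}x).
\]
Then $D_n(uv)\le D_n(u)+D_n(v)$ and $D_n(u\inv)=D_n(u)$. An element $u$ fixes $\xi_-$ if and only if $D_n(u)=o(n)$. Hence $G_{\xi_-}$ contains $g$ and $\para_G(g)$; likewise $G_{\xi_+}$ contains $g$ and $\para_G(g\inv)$.

Fix a subgroup $U$ tidy for $g$, and write
\[
A=U_+,\qquad A_n=g^{-n}Ag^n,\qquad W=A\cap G_{\xi_-},\qquad c_0=\max_{u\in U}\ell(u).
\]
Let $\mu$ be the Haar probability measure on $A$. The groups $A_n$ decrease, $\mu(A_n)=s_G(g)^{-n}$, and $D_n\le c_0$ on $A_n$.

\subsection{The entropy of the repelling point}

\begin{lem}\label{lem:entropy}
Let $S(n,r)=\{a\in A\mid D_n(a)\le r\}$. Then
\[
|g|\,\ent(\xi_-)=\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ -\frac1n\log\mu(S(n,\epsilon n)).
\]
\end{lem}

\begin{proof}
We compute the entropy along the orbit ray. Since $g^nU_-g^{-n}\le U$, every point of $Ug^{-n}x=AU_-g^{-n}x$ is within $c_0$ of $Y_n=Ag^{-n}x$. So we may use $Y_n$ in place of $Ug^{-n}x$.

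Under the map $a\mapsto ag^{-n}x$, the closed ball of radius $r$ about $ag^{-n}x$ pulls back to $aS(n,r)$. Hence $N(Y_n,r)\ge\mu(S(n,r))\inv$. A maximal set of points of $Y_n$ at mutual distances greater than $2r$ gives disjoint translates of $S(n,r)$, and the closed balls of radius $2r$ about these points cover $Y_n$. Hence $N(Y_n,4r)\le\mu(S(n,r))\inv$. The formula follows.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose $\delta<\infty$. Then $\log s_G(g)\le\delta|g|$ for all $g\in G$. If $|g|>0$, then $\log s_G(g)=|g|\,\ent(\xi_-)$.
\end{prop}

\begin{proof}
Let $U$ be tidy for $g$ and $c_0=\max_U\ell$. The number $s_G(g)^n=|U:U\cap g^{-n}Ug^n|$ counts the left cosets of $U$ that meet $Ug^{-n}$. So $s_G(g)^n\le\nu_U(\ell(g^n)+c_0)$, which gives the inequality.

Now let $|g|>0$. If $a,a'\in A$ and $g^nag^{-n}U=g^na'g^{-n}U$, then
\[
g^na\inv a'g^{-n}\in U\cap\para_G(g\inv)=A,
\]
so $aA_n=a'A_n$. Therefore $S(n,r)$ meets at most $\nu_U(r)$ left cosets of $A_n$. Once $\epsilon n\ge c_0$ it also contains $A_n$, so
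\[
s_G(g)^{-n}\le\mu(S(n,\epsilon n))\le\nu_U(\epsilon n)\,s_G(g)^{-n}.
\]
Since $\limsup_n\frac1n\log\nu_U(\epsilon n)\le\delta\epsilon$, the equality follows from Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Weakly axial elements}\label{sec:weakly}

Convexity gives a uniform separation between the elements that fix $\xi_-$ and those that do not.

\begin{lem}\label{lem:gap}
Let $g$ be weakly axial. Then $G_{\xi_-}$ is closed, and the following hold.
\begin{enumerate}[(i)]
\item There are a constant $E$ and a function $\kappa(n)=o(n)$ such that $D_n(u)\le E\ell(u)+\kappa(n)$ for all $u\in G_{\xi_-}$ and $n\ge0$. If $g$ is quasi-axial, $\kappa$ can be taken constant.
\item For every compact set $C\subseteq G\setminus G_{\xi_-}$ there are $c>0$ and $n_0$ such that $D_n(v)\ge cn$ for all $v\in C$ and $n\ge n_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be a convex ray representing $\xi_-$, chosen to be the orbit ray if $g$ is quasi-axial. For all $u\in G$ we have
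\begin{equation}\label{eq:compare}
\bigl|D_n(u)-f_u(n|g|)\bigr|\le2d(g^{-n}x,\rho(n|g|)).
\end{equation}
The right side is $o(n)$, does not depend on $u$, and vanishes in the quasi-axial case.

If $u\in G_{\xi_-}$ then $f_u(t)=o(t)$. Letting $t\to\infty$ in \eqref{eq:convex} gives $f_u(r)\le E(1+f_u(0))$ for all $r$. Since $f_u(0)\le\ell(u)+2d(x,\rho(0))$, part (i) follows from \eqref{eq:compare}.

If $u\notin G_{\xi_-}$ then $f_u$ is unbounded, so $f_u(r)>E(2+f_u(0))$ for some $r>0$. By continuity the same inequality holds for all $v$ in a neighbourhood of $u$. For these $v$, \eqref{eq:convex} gives $f_v(t)>t/r$ for all $t\ge r$. Thus $G_{\xi_-}$ is closed, and (ii) follows from compactness and \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Both stabilizers are closed, by Lemma~\ref{lem:gap} applied to $g$ and $g\inv$. Since $U_\pm\le G_{\xi_\pm}$, Lemma~\ref{lem:intersect} shows that $U_{\xi_\pm}$ is tidy for $g$ in $G_{\xi_\pm}$. We have $(U_{\xi_-})_+=W\le L$, so a second application shows that $U\cap L$ is tidy in $L$, with $(U\cap L)_+=W$. By Theorem~\ref{thm:willis}(ii), and symmetry between $g$ and $g\inv$,
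\begin{equation}\label{eq:scales}
s_{G_{\xi_+}}(g)=s_G(g),\qquad s_{G_{\xi_-}}(g)=s_L(g)=|gWg\inv:W|,\qquad s_{G_{\xi_+}}(g\inv)=s_L(g\inv).
\end{equation}
Put $b=s_G(g)/s_L(g)$. Then \eqref{eq:scales} gives $\Delta_{G_{\xi_+}}(g)/\Delta_L(g)=b$.

The sets $A_nW$ are open and closed in $A$, and they decrease with $n$. Since $W\cap A_n=g^{-n}Wg^n$, we have
\begin{equation}\label{eq:measure}
\mu(A_nW)=\mu(A_n)\,|W:g^{-n}Wg^n|=b^{-n}.
\end{equation}
In particular $b\ge1$. We compare these sets with $S(n,\epsilon n)$. By Lemma~\ref{lem:gap}(i), $D_n=o(n)$ uniformly on $W$. As $D_n\le c_0$ on $A_n$, we have $A_nW\subseteq S(n,\epsilon n)$ for each $\epsilon>0$ and all large $n$. So $|g|\,\ent(\xi_-)\le\log b$ by Lemma~\ref{lem:entropy}.

For the reverse inequality, apply Lemma~\ref{lem:gap}(ii) to the compact set $C=A\setminus A_1W$, which is disjoint from $G_{\xi_-}$, to obtain $c$ and $n_0$. Fix $0<\eta<1$, let $m=\lfloor(1-\eta)n\rfloor$, and suppose $a\in A\setminus A_mW$. Let $j<m$ be maximal such that $a\in A_jW$, and write $a=a'w$ with $a'\in A_j$ and $w\in W$.

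The element $v=g^ja'g^{-j}$ of $A$ belongs to $C$. Otherwise we would have $a'\in A_{j+1}g^{-j}Wg^j\subseteq A_{j+1}W$, contradicting the choice of $j$. Since $n-j\ge\eta n$, for $n\ge n_0/\eta$ we obtain
\[
D_n(a)\ge D_n(a')-D_n(w)=D_{n-j}(v)-D_n(w)\ge c\eta n-o(n),
\]
uniformly in $a$. Hence $S(n,\epsilon n)\subseteq A_mW$ for $\epsilon<c\eta$ and all large $n$. By \eqref{eq:measure} and Lemma~\ref{lem:entropy}, $|g|\,\ent(\xi_-)\ge(1-\eta)\log b$. Letting $\eta\to0$ proves the formula.

If $G_{\xi_-}$ is open, then $L$ is open in $G_{\xi_+}$. If $L$ is open in $G_{\xi_+}$, then $W$ is open in $A$, so $b^{-n}\ge\mu(W)>0$ for all $n$ and $b=1$. Finally, if $b=1$ then $A_nW=A$ for all $n$ by \eqref{eq:measure}. By compactness $A=(\bigcap_nA_n)W$, and $\bigcap_nA_n\le U_-\le G_{\xi_-}$. Thus $U=AU_-\le G_{\xi_-}$, so $G_{\xi_-}$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
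Note that Hypothesis~\ref{hyp} also holds for $g\inv$.

In case (b), Lemma~\ref{lem:gap}(i) shows that $D_n(u)$ is bounded for each $u\in G_{\xi_-}$. By properness $G_{\xi_-}=\para_G(g)$, and the same argument for $g\inv$ proves (iii). Theorem~\ref{thm:willis}(iv) and \eqref{eq:scales} then give $s_L(g)=s_{G_{\xi_-}}(g)=1$, so (i) follows from Theorem~\ref{thm:formula}. In case (a), part (i) is contained in Proposition~\ref{prop:finite}.

Now let $g$ be weakly axial. Comparing (i) with Theorem~\ref{thm:formula}, for both $g$ and $g\inv$, gives
\begin{equation}\label{eq:uniscalar}
s_L(g)=s_L(g\inv)=1.
\end{equation}
By \eqref{eq:scales} we have $s_{G_{\xi_+}}(g)=s_G(g)$ and $s_{G_{\xi_+}}(g\inv)=1$. Part (ii) follows from Theorem~\ref{thm:willis}(ii) and (iv), applied in $G_{\xi_+}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The inequality is in Proposition~\ref{prop:finite}. Suppose $\xi_+(g)=\xi_+(k)$. The second equality is Theorem~\ref{thm:scale}(i) for $g\inv$ and $k\inv$.

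For the first, let $w_t=g^{-\lfloor t/|g|\rfloor}k^{\lfloor t/|k|\rfloor}$, so that $\ell(w_t)=o(t)$. The inequality, applied to $w_t$ and $w_t\inv$, gives $|\log\Delta_G(w_t)|\le\delta\ell(w_t)=o(t)$. Since $\Delta_G$ is a homomorphism, $\Delta_G(g)^{1/|g|}=\Delta_G(k)^{1/|k|}$. Multiplying this by the second equality gives the first.
\end{proof}

\subsection{Criteria for scale 1}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Theorem~\ref{thm:scale}, (i) is equivalent to (ii), and also to (vii) and (viii) if $g$ is weakly axial.

Suppose (i) holds, so $gUg\inv\le U$. For $k\in Ug$ we have $k^n\in Ug^n$ by induction, and hence $d(k^{-n}x,g^{-n}x)\le c_0$. This gives (vi). If (vi) holds, then $u\xi_-=\xi_-(ugu\inv)=\xi_-$ for all $u$ near the identity, which is (iii). Clearly (iii) implies (iv) and (v).

The subgroup $W=\{a\in A\mid D_n(a)=o(n)\}$ is a Borel set. It has countable index in $A$ under either (iv) or (v), and then $\mu(W)>0$. Every element of $W$ lies in $S(n,\epsilon n)$ for all large $n$, so Fatou's lemma gives $\liminf_n\mu(S(n,\epsilon n))\ge\mu(W)>0$. Now (ii) follows from Lemma~\ref{lem:entropy}. Thus (i)--(vi) are equivalent.

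Assume case (b). Then (i) implies (ix) by Theorem~\ref{thm:scale}(iii) and Lemma~\ref{lem:par}, while (ix) trivially implies (iv). Applying (x) to $ugu\inv$ for $u\in G_{\xi_+}$ gives (ix).

Finally, suppose (ix) holds and $\xi_+(k)=\xi_+$. Let $n=\lfloor t/|g|\rfloor$, $m=\lfloor t/|k|\rfloor$ and $w=g^{-n}k^m$. Then $\ell(w)=o(t)$ and $w\in G_{\xi_+}\le G_{\xi_-}$. By Lemma~\ref{lem:gap}(i),
\[
d(k^{-m}x,g^{-n}x)=\ell(k^mg^{-n})=D_n(w)\le E\ell(w)+\kappa(n)=o(t).
\]
So $\xi_-(k)=\xi_-$, which proves (x).
\end{proof}

\begin{ex}\label{ex:H2}
Let $X=\Hb^2\times\Hb^2$, in the upper half-plane model, and let $G$ be the discrete group generated by
\[
g(z,w)=(2z,\ w+2),\qquad k(z,w)=\bigl(z+1,\ w/(2w+1)\bigr).
\]
The second coordinates freely generate a discrete subgroup of $\mathrm{PSL}_2(\Rb)$. So $G$ is free and acts properly, and $\delta<\infty$. The element $g$ is parabolic with $|g|=\log2$, and $\xi_\pm$ is represented by $t\mapsto(e^{\pm t}i,i)$.

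As $G$ is discrete, $s_G(g)=1$. However, $k$ fixes $\xi_+$ and moves $\xi_-$, so (ix) and (x) fail. Moreover $\para_G(g\inv)=\langle g\rangle$ has infinite index in $G_{\xi_+}=G$, so openness in Theorem~\ref{thm:scale}(ii) cannot be improved to equality.
\end{ex}

\begin{ex}\label{ex:hilbert}
Let $T$ be the $3$-regular tree and $v$ a vertex. In the standard affine isometric action of $\Aut(T)$ on the Hilbert space $\mathcal H$ of square-summable functions on oriented edges, an element $k$ moves the origin a distance $\sqrt{2d_T(v,kv)}$. So $G=\Aut(T)\times\Zb$ acts properly and continuously on the complete CAT(0) space $\mathcal H\times\Rb$.

Let $k$ translate $T$ by one edge and let $g=(k,1)$. Then $|g|=1$, and $\xi_\pm$ are the ends of the factor $\Rb$, which are fixed by $G$. Hence conditions (ii)--(iv) and (viii) of Theorem~\ref{thm:one} hold. But $s_G(g)=s_L(g)=2$.
\end{ex}

\begin{ex}\label{ex:nonclosed}
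Let $\Omega=\Zb\times\{\pm1\}$. Let $V$ be the group of functions $\Omega\to\Zb/2\Zb$ whose support contains only finitely many $(n,i)$ with $n>0$. Topologize $V$ so that the group $U$ of functions supported on $\{n\le0\}$, with the product topology, is open.

Define a permutation of $\Omega$ by $g(n,i)=(n+i,i)$. Let $\tau_0$ and $\tau_1$ be the involutions that exchange $(j^2,i)$ with $((j+1)^2,i)$ for all even, respectively all odd, $j\ge1$. The group $G=V\rtimes\langle g,\tau_0,\tau_1\rangle$, in which $V$ is open, is compactly generated. Let it act on a Cayley--Abels graph. The subgroup $U$ is tidy for $g$ and $s_G(g)=s_G(g\inv)=2$, so $|g|>0$ by Corollary~\ref{cor:ratio}.

For $n>0$, the point $(n,i)$ can be reached from $(0,i)$ in $O(\sqrt n)$ steps. So the indicator function $e_{(n,i)}\in V$ has word length $O(1+\sqrt{|n|})$ for all $n$. It follows that every $e_{(n,i)}$ fixes $\xi_+$, and hence the closure of $G_{\xi_+}$ contains $V$ and is open. By Theorem~\ref{thm:one}, $G_{\xi_+}$ is not open, so it is not closed. The modular function of its closure takes the value $\Delta_G(g)=1$ at $g$, although $s_G(g)=2$.
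\end{ex}

\section{Tidy subgroups}\label{sec:tidy}

The second half of the following proof is essentially Reid's argument.

\begin{proof}[Proof of Theorem~\ref{thm:tidy}]
Suppose $U$ is minimizing and let $W=U_+\cap G_{\xi_-}$. By \eqref{eq:scales} and \eqref{eq:uniscalar}, $g$ normalizes $W$, so $W\le U_-$. Hence $U_{\xi_-}=WU_-=U_-$, and by symmetry $U_{\xi_+}=U_+$. The three conditions follow from tidiness.

Conversely, suppose that the three conditions hold, and let $V=U\cap g\inv Ug$. Then $V$ contains $U_{\xi_-}$, so $U=U_{\xi_+}V$. Also $g\inv U_{\xi_+}g\le U_{\xi_+}\cap V$. Therefore
\[
|gUg\inv:U\cap gUg\inv|=|U:V|=|U_{\xi_+}:U_{\xi_+}\cap V|\le|U_{\xi_+}:g\inv U_{\xi_+}g|=\Delta_{G_{\xi_+}}(g).
\]
The right side is $s_G(g)$ by Theorem~\ref{thm:scale}(ii), so $U$ is minimizing.
\end{proof}

\section{Flat subgroups}\label{sec:flat}

In this section $X$ is a complete CAT(0) space. A homomorphism $\chi:H\to\Rb$, where $H\le G$, is a \defbold{convex character} if there is a convex $1$-Lipschitz function $F:X\to\Rb$ such that
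\[
F(hy)=F(y)+\chi(h)\qquad(h\in H,\ y\in X).
\]
Note that $|\chi(h)|\le\ell(h)$. We first obtain convex characters from the scale, and then obtain a quasi-flat from convex characters. The averaging in the first step is similar in spirit to arguments of Adams--Ballmann \cite{AB}. The second step uses the proximal map of convex analysis, for which see \cite{Bacak}.

\begin{lem}\label{lem:character}
Let $H$ be a flat subgroup, let $g\in H$ and let $D>\delta$ be finite. Then $H$ has a convex character $\chi$, trivial on $H_1$, such that $|\chi(g)|\ge(\log s_G(g))/2D$.
\end{lem}

\begin{proof}
Let $U$ be minimizing for all elements of $H$, and let $Z$ be its set of fixed points. This set is closed and convex, and it is nonempty by \cite[II.2.8]{BH}. We may assume $x\in Z$. Since $H_1$ normalizes $U$ and is normal in $H$, it preserves each set $g^nZ$. So the functions $\phi_n=d(\,\cdot\,,g^nZ)$ are convex, $1$-Lipschitz and $H_1$-invariant. They satisfy $\phi_n(gy)=\phi_{n-1}(y)$.

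The group $g^nUg^{-n}$ fixes $g^nZ$ pointwise, so it lies in $B_{2\phi_n(x)}$. Hence
\[
s_G(g)^n=|g^nUg^{-n}:U\cap g^nUg^{-n}|\le\nu_U(2\phi_n(x)).
\]
Also $\phi_n(x)\le n\ell(g)$. Thus along a subsequence, $\phi_n(x)/n$ converges to some $\lambda\ge(\log s_G(g))/2D$.

Let $\mathcal C$ be the set of convex, $1$-Lipschitz, $H_1$-invariant functions vanishing at $x$. This is a compact convex subset of $\Rb^X$. Let $\mathcal K$ be the closed convex subset defined by $F\circ g=F-\lambda$. The functions $F_n=\frac1n\sum_{j=1}^n(\phi_j-\phi_j(x))$ belong to $\mathcal C$, and along our subsequence
\[
F_n(gy)-F_n(y)=\tfrac1n\bigl(\phi_0(y)-\phi_n(y)\bigr)\longrightarrow-\lambda\qquad(y\in X).
\]
Any cluster point of the subsequence lies in $\mathcal K$, so $\mathcal K$ is nonempty.

The formula $(h\cdot F)(y)=F(h\inv y)-F(h\inv x)$ defines an action of $H$ on $\mathcal C$ by continuous affine maps. It factors through the abelian group $H/H_1$. It preserves $\mathcal K$, because $h\inv g\in H_1gh\inv$ for all $h\in H$. By the Markov--Kakutani theorem, some $F\in\mathcal K$ is fixed by $H$. Then $F(hy)=F(y)+F(hx)$ for all $h$ and $y$. So $\chi(h)=F(hx)$ is a convex character, trivial on $H_1$, with $\chi(g)=-\lambda$.
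\end{proof}

\begin{lem}\label{lem:orthant}
If a subgroup $H\le G$ has $r$ linearly independent convex characters, then there is a Lipschitz quasi-isometric embedding $[0,\infty)^r\to X$.
\end{lem}

\begin{proof}
Let the characters be $\chi_1,\dots,\chi_r$, with corresponding functions $F_1,\dots,F_r$. For $\theta\in[0,\infty)^r$ and $y\in X$, put
\[
F_\theta=\sum_i\theta_iF_i,\qquad\chi_\theta=\sum_i\theta_i\chi_i,\qquad Q_{\theta,y}(z)=F_\theta(z)+\tfrac12d(y,z)^2.
\]
The function $Q=Q_{\theta,x}$ is continuous and bounded below. By the CAT(0) inequality, along any constant speed geodesic $(z_t)_{0\le t\le1}$ we have
\[
Q(z_t)\le(1-t)Q(z_0)+tQ(z_1)-\tfrac12t(1-t)d(z_0,z_1)^2.
\]
Taking $t=\frac12$ shows that minimizing sequences are Cauchy, so $Q$ has a unique minimum point $p_\theta$. Taking $z_0=p_\theta$ and $t\to0$ gives
\begin{equation}\label{eq:strong}
Q_{\theta,x}(z)\ge Q_{\theta,x}(p_\theta)+\tfrac12d(z,p_\theta)^2\qquad(z\in X).
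\end{equation}
We show that $\theta\mapsto p_\theta$ is the required embedding.

Apply \eqref{eq:strong} to $\theta$ with $z=p_{\theta'}$, and to $\theta'$ with $z=p_\theta$, and add. This gives
\[
d(p_\theta,p_{\theta'})^2\le(F_\theta-F_{\theta'})(p_{\theta'})-(F_\theta-F_{\theta'})(p_\theta)\le\|\theta-\theta'\|_1\,d(p_\theta,p_{\theta'}),
\]
so the map is Lipschitz.

For the lower bound, let $h\in H$ and define $q(z)=\frac12\bigl(d(hx,z)^2-d(x,z)^2\bigr)$. Any four points of a CAT(0) space satisfy
\[
d(y,z)^2+d(x,z')^2-d(x,z)^2-d(y,z')^2\le2d(x,y)\,d(z,z').
\]
Indeed, this is the Cauchy--Schwarz inequality in the plane, and it transfers to $X$ by the four-point condition \cite[II.1.11]{BH}. Hence $q$ is $\ell(h)$-Lipschitz. Since $Q_{\theta,hx}=Q_{\theta,x}+q$, inequality \eqref{eq:strong} gives
\begin{align*}
Q_{\theta,hx}(z)&\ge Q_{\theta,x}(p_\theta)+q(p_\theta)+\tfrac12d(z,p_\theta)^2-\ell(h)\,d(z,p_\theta)\\
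&\ge Q_{\theta,x}(p_\theta)+q(p_\theta)-\tfrac12\ell(h)^2.
\end{align*}
On the other hand, $Q_{\theta,hx}(hz)=Q_{\theta,x}(z)+\chi_\theta(h)$, so the infimum of $Q_{\theta,hx}$ is $Q_{\theta,x}(p_\theta)+\chi_\theta(h)$. Comparing this infimum with the lower bound above, and with the value of $Q_{\theta,hx}$ at $p_\theta$, yields
\[
q(p_\theta)-\tfrac12\ell(h)^2\le\chi_\theta(h)\le q(p_\theta).
\]
The function $q$ does not depend on $\theta$, so
\[
|\chi_\theta(h)-\chi_{\theta'}(h)|\le\ell(h)\,d(p_\theta,p_{\theta'})+\tfrac12\ell(h)^2.
\]
Choose $h_1,\dots,h_r\in H$ such that the matrix $(\chi_i(h_j))$ is invertible. Applying the last inequality to each $h_j$ gives $\|\theta-\theta'\|_1\le C\bigl(d(p_\theta,p_{\theta'})+1\bigr)$ for a constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take a flat subgroup $H$ of rank at least $r$. Passing to a subgroup that contains $H_1$, we may assume $H/H_1=\Zb^r$. The function
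\[
\|hH_1\|=\log s_G(h)+\log s_G(h\inv)
\]
extends to a norm on $\Rb^r$ \cite[\S1.3]{BRW}.

Let $\mathcal X$ be the set of convex characters of $H$ that are trivial on $H_1$, regarded as linear forms on $\Rb^r$. Let $K$ be the maximum of $\ell$ on lifts of the standard basis vectors. Then $|\chi(v)|\le K\|v\|_1$ for all $\chi\in\mathcal X$ and $v\in\Rb^r$. Fix a finite $D>\delta$. For each $v\in\Zb^r$, Lemma~\ref{lem:character} applied to a lift of $v$ or of $-v$ gives $\chi\in\mathcal X$ with $|\chi(v)|\ge\|v\|/4D$.

Suppose that all elements of $\mathcal X$ vanish on some nonzero $w\in\Rb^r$. Choose $v_n\in\Zb^r$ with $\|v_n-nw\|_1\le r$. For a suitable $\chi\in\mathcal X$, depending on $n$, we get
\[
\|v_n\|/4D\le|\chi(v_n)|=|\chi(v_n-nw)|\le Kr.
\]
This is impossible, since $\|v_n\|\to\infty$. Hence $\mathcal X$ contains $r$ linearly independent characters, and Lemma~\ref{lem:orthant} gives the embedding $\theta\mapsto p_\theta$.

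Now suppose that $X$ is proper with cocompact isometry group, and that $G$ acts properly. Then $\delta<\infty$ by Lemma~\ref{lem:growth}, so the first assertion applies. Choose isometries $\gamma_n$ of $X$ that move the points $p_{(n,\dots,n)}$ into a fixed compact set. The maps $\theta\mapsto\gamma_np_{\theta+(n,\dots,n)}$, defined on $[-n,\infty)^r$, are Lipschitz quasi-isometric embeddings with uniform constants. By the Arzel\`a--Ascoli theorem, a subsequence converges to a quasi-isometric embedding $\Rb^r\to X$. By Kleiner's theorem \cite[Theorem~C]{Kleiner}, a proper CAT(0) space with cocompact isometry group that admits such an embedding contains an isometric copy of Euclidean $r$-space.
\end{proof}

\end{document}
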